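\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{What a change of variable can prove about multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
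We determine, up to an exponentially small relative error, how far iterated integrals on $\PP-S$ can be reduced by shuffle products, deformation of contours and algebraic changes of variable. Auxiliary curves and auxiliary singularities are allowed without restriction. If $|S|=r+1$ and $G$ is the group of M\"obius symmetries of $S$, then about $r^{n+1}/(n^2|G|)$ integrals of weight $n$ remain independent modulo products. This is the number already reached with the substitutions in $G$. We also show that the classical evaluation of $\zeta(7,1,1)$ has no proof of this kind.

In addition, we disprove Au's conjecture that the standard relations and the $S$-unit relations give all relations among cyclotomic multiple zeta values of levels $6$ and $8$. At every even level $N\geq6$ they miss the motivic bound by an exponential factor.
\end{abstract}

\maketitle

\section{Introduction}
The values of the multiple polylogarithm
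$$\Li_{s_1,\dots,s_k}(x_1,\dots,x_k)=\sum_{n_1>\cdots>n_k\geq1}\frac{x_1^{n_1}\cdots x_k^{n_k}}{n_1^{s_1}\cdots n_k^{s_k}}$$
are iterated integrals of logarithmic forms on $\PP-S$, for a finite set $S$. The number of forms is the \emph{weight}. When $S$ consists of $0$, $\infty$ and the $N$-th roots of unity, one obtains the \emph{cyclotomic multiple zeta values} (CMZVs) of level $N$.

The oldest way to prove identities between such numbers is to substitute an algebraic function for the variable of integration and then move the contour. This gives the five-term relation, duality, the distribution relations and Zhao's octahedral relations \cite{Zh1}. It is also the source of many functional equations of polylogarithms \cite{Wo,CGR}. Au \cite{Au} turned it into a systematic theory for arbitrary $S$. By passing through points that are not roots of unity, he found previously unexplained relations among CMZVs and reached the motivic bound in many low weights.

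There are infinitely many substitutions, on curves of every genus, and each brings new singular points which may cancel later in the argument. It is therefore not clear where the limits of the method lie. We determine them in this article.

\subsection{Methodology, main result and some consequences}
Call an identity between iterated integrals \emph{formal} if it is a consequence of the following rules:
\begin{itemize}
\item the shuffle product and the values of all integrals of weight one;
\item homotopy invariance and composition of paths;
\item the residue formula for small arcs;
\item pullback along any non-constant map of compact Riemann surfaces.
\end{itemize}
Every algebraic manipulation is permitted, including division by $2\pi i$. The precise meaning is given in Definition~\ref{theory}. Let $\mathsf F^S_n$ be the space spanned by the symbols of weight $n$ integrals on $\PP-S$ with endpoints in $S$, modulo the combinations that formally reduce to lower weight.

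\begin{theorem}[Main theorem]\label{main}
Let $S\subset\PP(\C)$ have $r+1\geq3$ elements, and let $G$ be the group of M\"obius transformations preserving $S$. There is a constant $c<r$ such that
$$\dim\mathsf F^S_n=\frac{r^{n+1}}{n(n+1)\,|G|}+O(c^n).$$
\end{theorem}

The upper bound uses no substitutions except those in $G$. Thus all other algebraic changes of variable together remove only an exponentially small proportion of the remaining unknowns. For multiple zeta values they leave about $2^n/(3n^2)$ unknowns, while the true number is $O(1.33^n)$ by \cite{DG}. At level $N\geq3$ they leave the growth rate $N+1$, while the true rate is at most $\varphi(N)/2+\nu(N)$, where $\nu(N)$ is the number of primes dividing $N$.

The obstruction already affects a familiar integral. Expanding Euler's beta function gives
\begin{equation}\label{711}
\frac1{720}\int_0^1\log^5x\,\log^3(1-x)\,\frac{dx}x=\zeta(7,1,1)=\frac{28}3\zeta(9)+\text{products of lower zeta values}.
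\end{equation}

\begin{proposition}\label{nine}
The identity \eqref{711} is not formal.
\end{proposition}

To prove that an identity is not formal, we construct another theory of integration which obeys all four rules on all curves and violates the identity. Such theories come from multilinear forms on divisors that satisfy a projection formula. We call these \emph{natural forms}. The main observation is that natural forms remain natural when their arguments are permuted, so that Schur--Weyl duality applies to them. We construct a few of them from Green's functions and define a product on them. Invariant theory then shows that almost every $G$-invariant tensor on $S$ extends to a natural form.

Two ingredients have predecessors. The passage from cyclic Lie tensors to derivations goes back to Drinfeld \cite{Dr}, who also noticed that the pentagon equation does not follow from the symmetries of the single curve $\PP-\{0,1,\infty\}$. Our integrals of Green's functions are modelled on Goncharov's Hodge correlators \cite{Go}.

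\subsection{Non-standard relations}
CMZVs also satisfy the stuffle relations, which come from series and are not among the four rules. The regularized double shuffle, distribution and weight one relations are called \emph{standard} \cite{Ra,Zh2}. At many levels they do not reach the bound $D(n,N)$ of Deligne and Goncharov \cite{DG} for the dimension in weight $n$. For $N\geq3$ this bound is given by
$$\sum_{n\geq0}D(n,N)t^n=\frac1{1-(\varphi(N)/2+\nu(N))t+(\nu(N)-1)t^2}.$$

A non-constant rational function $R$ is \emph{$N$-unital} if $R^{-1}(\{0,1,\infty\})$ contains only $0$, $\infty$ and $N$-th roots of unity. Pulling back integrals from $\PP-\{0,1,\infty\}$ along such functions gives Au's \emph{$S$-unit relations}. He verified that they supply all the missing relations up to weight $5$ at level $6$ and up to weight $4$ at level $8$. He conjectured that at these two levels they do so in every weight \cite[\S5.2]{Au}.

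\begin{theorem}\label{sunit}
Let $N\geq6$ be even, put $p=\lceil N/4\rceil$ and $q=\lfloor N/4\rfloor$, and let $\rho_N$ be the positive root of $x^3=px^2+qx+pq$. The standard and $S$-unit relations of level $N$ leave at least $(1+o(1))\rho_N^n/n$ CMZVs of weight $n$ independent modulo products. Moreover, $D(n,N)=O(c^n)$ for some $c<\rho_N$. In particular, Au's conjecture is false at both levels.
\end{theorem}

For example, $\rho_6=2.65\ldots$ and $\rho_8=3.07\ldots$, while $D(n,6)$ and $D(n,8)$ have growth rates $2.61\ldots$ and $3$.

All these results are unconditional. They do not conflict with the conjecture of Kontsevich and Zagier \cite{KZ}, whose rules act on integrals in several variables. Nor do they concern relations obtained by moving a singular point, such as those of Hirose and Sato \cite{HS}. We do not decide whether the stuffle relations together with \emph{all} formal identities are complete.

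Section~2 defines formal identities and proves the upper bound in Theorem~\ref{main}. Natural forms are introduced in Section~3. Section~4 contains the proofs of Theorem~\ref{main} and Proposition~\ref{nine}. Section~5, which can be read independently, proves Theorem~\ref{sunit}.

\section{Preliminaries}
\subsection{Iterated integrals on curves}
A \emph{curve} is a compact connected Riemann surface, and maps of curves are holomorphic and non-constant. Let $V(X)$ be the space of divisors $f=\sum f(a)[a]$ of degree zero on a curve $X$, with complex coefficients. The \emph{potential} $u(f)$ is harmonic off the support of $f$, and $u(f)-f(a)\log|t|$ is harmonic near $a$ in a local coordinate $t$. It is unique up to a constant.

The form $\omega_f=2\partial u(f)$ is meromorphic with simple poles and residue divisor $f$. If $f$ is the divisor of a function $h$, then $\omega_f=dh/h$. On $\PP$ every logarithmic form is an $\omega_f$. For a map $R$ we have $R^*\omega_f=\omega_{R^*f}$.

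For a finite set $S\subset X$, let $V_S\subset V(X)$ be the subspace of divisors supported on $S$. Its dual is spanned by the functionals $e_a\colon f\mapsto f(a)$ for $a\in S$, with the single relation $\sum e_a=0$. We put $e_a=0$ for $a\notin S$. Let $\mathcal A_S$ be the completed tensor algebra of $V_S^*$, with the $e_a$ primitive. We write $U[w]$ for the value of $U\in\mathcal A_S$ on $w\in V_S^{\otimes n}$.

A \emph{path} is a homotopy class of paths in $X-S$ between two non-zero tangent vectors of $X$, as in \cite[\S15]{De}. A map of curves acts on tangent vectors through its leading term. The regularized iterated integrals along a path $\gamma$ form a series $\I_\gamma\in\mathcal A_S$ with
$$\I_\gamma[f_1\otimes\cdots\otimes f_n]=\int_\gamma\omega_{f_1}\cdots\omega_{f_n}.$$
As in \cite{Au}, the first form is the outermost one.

\subsection{Formal identities}
\begin{definition}\label{theory}
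An \emph{integration theory} $\J$ assigns a series $\J_\gamma\in\mathcal A_S$ to every triple $(X,S,\gamma)$, subject to the following rules.
\begin{enumerate}
\item $\J_\gamma$ is group-like and agrees with $\I_\gamma$ in weight one.
\item $\J_{\gamma_2\gamma_1}=\J_{\gamma_2}\J_{\gamma_1}$.
\item If $\gamma$ lies in the punctured tangent line at $a$, then $\J_\gamma=\exp(e_a\int_\gamma dt/t)$.
\item If $R\colon X\to Y$ is a map and $R^{-1}(T)\subset S$, then $\J_\gamma[R^*w]=\J_{R\circ\gamma}[w]$ for all $w\in V_T^{\otimes n}$.
\end{enumerate}
A polynomial identity with complex coefficients between finitely many iterated integrals is \emph{formal} if it holds in every integration theory.
\end{definition}

The usual integral $\I$ is an integration theory. Anything deduced from (1)--(4) is formal.

To define $\mathsf F_n^S$ for $S\subset\PP$, take the complex vector space on the symbols $(\gamma,w)$, linear in $w\in V_S^{\otimes n}$, where both ends of $\gamma$ lie over $S$. Then divide by the combinations that are formally equal to a polynomial in integrals of weight less than $n$, on any curves.

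\subsection{Cyclic Lie tensors}
A multilinear form in $n+1$ arguments is \emph{cyclic Lie} if it is invariant under cyclic permutations and vanishes on non-trivial shuffle products in the first $n$ arguments. These conditions say that it is annihilated by a certain left ideal of the group algebra of the symmetric group $\mathfrak S_{n+1}$. Hence an idempotent of this group algebra projects all multilinear forms onto the cyclic Lie ones.

The cyclic Lie forms on $V_S$ constitute the kernel $\mathsf L_n^S$ of the surjective bracket map $\Lie_n(V_S^*)\otimes V_S^*\to\Lie_{n+1}(V_S^*)$. The trace of $g$ on $\Lie_n$ is $\frac1n\sum_{d\mid n}\mu(d)\operatorname{tr}(g^d)^{n/d}$ \cite{Re}. In the situation of Theorem~\ref{main} we have $\dim V_S=r$, and $|\operatorname{tr}g|<r$ for $1\neq g\in G$. Therefore
\begin{equation}\label{count}
\dim(\mathsf L_n^S)^G=\frac{r^{n+1}}{n(n+1)|G|}+O(c^n)\qquad\text{for some }c<r.
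\end{equation}

\begin{lemma}\label{upper}
Let $n\geq2$. Every linear functional on $\mathsf F_n^S$ has the form $(\gamma,w)\mapsto\psi(w,[y]-[x])$, where $\gamma$ runs from $x$ to $y$, for a unique $\psi\in(\mathsf L_n^S)^G$.
\end{lemma}
\begin{proof}
The functional is additive in $\gamma$ by (2), and it vanishes on paths in tangent lines by (3). The fundamental group of $\PP-S$ is generated by conjugates of small loops. So the functional depends only on the points $x$ and $y$, and it has the stated form for a unique tensor $\psi$. This tensor vanishes on shuffles by (1), and it is $G$-invariant by (4).

Choose $o\in S$, and paths $\gamma_a$ from a tangent vector at $o$ to the points $a\in S$, so that the associated loops have trivial product. Then $\prod_a\J_{\gamma_a}^{-1}e^{2\pi ie_a}\J_{\gamma_a}=1$. The weight $n+1$ part of the left side is $2\pi i\sum_a[e_a,\J^{(n)}_{\gamma_a}]$ plus terms involving only integrals of weight less than $n$. Here $\J^{(n)}$ denotes the weight $n$ part. Thus $\sum_a[e_a,\psi(\,\cdot\,,[a]-[o])]=0$, which is cyclic invariance.
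\end{proof}

\section{Natural forms}
\subsection{Definition and main property}
\begin{definition}
A \emph{natural form} in $m$ arguments is a collection $P$ of $m$-linear forms on the spaces $V(X)$, one for each curve, such that
$$P(R^*f_1,\dots,g,\dots,R^*f_m)=P(f_1,\dots,R_*g,\dots,f_m)$$
for every map $R$ and every position of the argument $g$. A tensor in $(V_S^*)^{\otimes m}$ is \emph{natural} if it is the restriction of a natural form.
\end{definition}

Natural forms are stable under linear combinations and permutations of the arguments. In particular, a natural cyclic Lie tensor extends to a natural cyclic Lie form. Natural tensors are $G$-invariant.

\begin{proposition}\label{deform}
Let $\psi$ be a natural cyclic Lie form in $n+1\geq3$ arguments. There is an integration theory $\J$ that agrees with $\I$ in weights less than $n$ and satisfies
$$\J_\gamma[w]=\I_\gamma[w]+\psi(w,[y]-[x])$$
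for all $w$ of weight $n$ and all paths $\gamma$ from $x$ to $y$.
\end{proposition}
\begin{proof}
Fix $(X,S)$. For $x,y\in X$, define $\psi_{yx}\in\Lie_n(V_S^*)$ by $\psi_{yx}[w]=\psi(w,[y]-[x])$. Then $\psi_{zy}+\psi_{yx}=\psi_{zx}$. The tensor $\sum_a\psi_{ya}e_a$ is the restriction of $-\psi$ to $V_S$, so cyclic invariance gives $\sum_a[\psi_{ya},e_a]=0$. Hence there is a continuous derivation $\delta_y$ of $\mathcal A_S$ with $\delta_y(e_a)=[\psi_{ya},e_a]$. Put
$$\delta_{yx}(U)=\delta_y(U)+U\psi_{yx},\qquad \J_\gamma=\exp(\delta_{yx})\,\I_\gamma\quad\text{for $\gamma$ from $x$ to $y$}.$$
The assertions about weights at most $n$ are clear, and we check the four rules.

The map $\delta_{yx}$ is a coderivation, which gives (1). From $\delta_z-\delta_y=\operatorname{ad}\psi_{zy}$ we obtain
$$\delta_{zx}(UU')=\delta_{zy}(U)U'+U\delta_{yx}(U'),$$
which gives (2). Rule (3) holds because $\delta_{aa}=\delta_a$ annihilates $e_a$.

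For (4), let $R_*\colon\mathcal A_S\to\mathcal A_T$ be the homomorphism dual to $R^*$. It sends $e_a$ to $m_ae_{R(a)}$, where $m_a$ is the ramification index. By naturality it sends $\psi_{yx}$ to $\psi_{R(y)R(x)}$. So it intertwines $\delta_{yx}$ and $\delta_{R(y)R(x)}$.
\end{proof}

\subsection{Natural forms from Green's functions}
Normalize $d^c$ so that $dd^cu=\Delta u\,dx\wedge dy$. For $k\geq2$ define functions on $X$, up to constants, by
$$dd^c\,u(f_1,\dots,f_k)=du(f_1,\dots,f_{k-1})\wedge du(f_k).$$
For $k=2$ the right side is $O(1/|t|)$ at each singular point, because $d\log|t|\wedge d\log|t|=0$. It therefore lies in $L^s$ for all $s<2$, and its integral vanishes by Stokes' theorem. The equation thus has a continuous solution, whose gradient lies in $L^s$ for all $s<\infty$. The next right side again lies in $L^s$ for all $s<2$ and has integral zero. By induction the same holds for every $k$.

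Write $R_*$ for the sum of a function over the fibres of $R$, with multiplicities. Up to constants,
\begin{equation}\label{proj}
u(R^*f_1,\dots,R^*f_k)=u(f_1,\dots,f_k)\circ R,\qquad
R_*u(R^*f_1,\dots,g,\dots,R^*f_k)=u(f_1,\dots,R_*g,\dots,f_k).
\end{equation}
This is clear for $k=1$. For $k\geq2$, the two sides of each equation are continuous, and by induction they have the same Laplacian off a finite set.

It follows from \eqref{proj} that for $k\geq2$ the forms
\begin{align*}
E_k(f_1,\dots,f_k,g)&=\sum_ag(a)\,u(f_1,\dots,f_k)(a),\\
\Psi_k(f_1,\dots,f_k,g_1,\dots,g_k)&=\int_Xdu(f_1,\dots,f_k)\wedge d^cu(g_1,\dots,g_k)
\end{align*}
are natural. Both are antisymmetric in their first two arguments. On real tensors, $\Psi_k$ is a positive semidefinite pairing between its two halves.

\begin{lemma}\label{positive}
Let $S\subset\PP$ and $k\geq2$. If $\theta\in V_S^{\otimes k}$ is a non-zero real Lie polynomial, then $\Psi_k(\theta,\theta)>0$.
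\end{lemma}
\begin{proof}
We must show that $u(\theta)$ is not constant. Assume $\infty\in S$, and use the letters $f_a=[a]-[\infty]$, with forms $\omega_a=dx/(x-a)$. We use the single-valued hyperlogarithms $\cL_w$, indexed by words in these letters \cite{Br,VZ}. They are linearly independent real-analytic functions on $\PP-S$, and they grow at most like a power of the logarithm at $S$. They satisfy $\cL_\emptyset=1$, $\cL_{f_a}=\log|x-a|^2$, and
$$\partial\cL_{f_aw}=\cL_w\,\omega_a,\qquad \bar\partial\cL_{wf_b}\equiv\cL_w\,\bar\omega_b,$$
where $\equiv$ ignores terms of the same shape with shorter words.

Hence $\partial\bar\partial\cL_{f_avf_b}\equiv\cL_v\,\omega_a\wedge\bar\omega_b$. By induction on the length $|v|$, each form $\cL_v\,\omega_a\wedge\bar\omega_b$ is $\partial\bar\partial$ of a combination of the $\cL_w$ with $|w|\leq|v|+2$. For a non-empty word $w$ and a letter $f$, we also have
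$$d\cL_w\wedge d\cL_f\equiv\partial\bar\partial\,\cL_{wf-fw}.$$
A harmonic function on $\PP-S$ with the above growth is a combination of the $\cL_w$ with $|w|\leq1$. By induction on $k$ we conclude that
$$u(g_1,\dots,g_k)\equiv c_k\,\cL_{[\cdots[g_1,g_2],\dots,g_k]},\qquad c_k\neq0.$$
The Dynkin--Specht--Wever theorem now gives $u(\theta)\equiv kc_k\cL_\theta$, which is not constant.
\end{proof}

\begin{lemma}\label{torelli}
Let $S\subset\PP$. A permutation of $S$ that fixes the restrictions of all the $E_k$ to $V_S$ is induced by a M\"obius transformation.
\end{lemma}
\begin{proof}
It suffices to show that the $E_k$ determine the cross-ratio of four ordered points. By naturality we may take these to be $0,1,\infty,x$. Write $x=e^{t+i\vartheta}$ and $u_k=u(f_1,f_0,\dots,f_0)$, with $k$ arguments and $f_a=[a]-[\infty]$. The recursion becomes $(\partial_t^2+\partial_\vartheta^2)u_{k+1}=-\partial_\vartheta u_k$, starting from
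$$u_1=\log|1-x|=\max(t,0)-\sum_{j\geq1}j^{-1}e^{-j|t|}\cos j\vartheta.$$
Put $\phi_k(t)=\frac1\pi\int_{\mathbb R}\cos(\xi t)(1+\xi^2)^{-k}d\xi$. Then $\phi_1(t)=e^{-|t|}$ and $\phi_{k+1}-\phi_{k+1}''=\phi_k$. For $k\geq2$ it follows that
$$E_k(f_1,f_0,\dots,f_0,[x]-[0])=-\sum_{j\geq1}j^{-k}\phi_k(jt)\cos\Big(j\vartheta+\frac{(k-1)\pi}2\Big).$$
As $k\to\infty$, the quotient of this number by $-\phi_k(0)$ is
$$\Big(1-\frac{t^2}{4k}\Big)\cos\Big(\vartheta+\frac{(k-1)\pi}2\Big)+O(k^{-2}).$$
So the $E_k$ determine $\vartheta$ and $|t|$. That is, they determine $x$ up to $x\mapsto1/\bar x$. Exchanging $0$ and $1$, they determine $1-x$ in the same sense.

A second candidate $x'\neq x$ would thus satisfy $x'=1/\bar x$ and $1-x'=1/(1-\bar x)$. This forces $x^2-x+1=0$. But then $|x|=1$ and $x'=x$.
\end{proof}

\subsection{A product of natural forms}
Let $A$ and $B$ be natural forms, each antisymmetric in its first two arguments. Choose a divisor $o$ of degree one and put
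\begin{equation}\label{star}
(A\star B)(z;\mathbf f;\mathbf g)=\sum_az(a)\,A(z,[a]-o,\mathbf f)\,B(z,[a]-o,\mathbf g),
\end{equation}
where $\mathbf f$ and $\mathbf g$ stand for the remaining arguments. This is cubic in $z\in V(X)$. We regard it as a multilinear form by polarization.

\begin{lemma}\label{product}
The form $A\star B$ is independent of $o$ and is natural.
\end{lemma}
\begin{proof}
A change of $o$ adds a constant to each of the last two factors in \eqref{star}. This has no effect, because $\sum_az(a)=0$ and $A(z,z,\mathbf f)=B(z,z,\mathbf g)=0$.

Given $R\colon X\to Y$, choose $o'$ on $Y$ and take $o=R^*o'/\deg R$. We check the projection formula for each term
$$\sum_az_1(a)\,A(z_2,[a]-o,\mathbf f)\,B(z_3,[a]-o,\mathbf g)$$
of the polarization. Suppose first that the argument which is not a pullback is $z_1$. Then the factors $A$ and $B$ equal the corresponding factors on $Y$ at the point $R(a)$, and summing over fibres replaces $z_1$ by $R_*z_1$.

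Otherwise we may suppose that this argument occurs in $A$. Then the factor $B$ depends only on $b=R(a)$, and $z_1(a)=m_az_1'(b)$, where $z_1=R^*z_1'$. Summing over the fibre of $b$ places the divisor $\sum m_a([a]-o)=R^*([b]-o')$ in the second argument of $A$. The projection formula for $A$ completes the proof.
\end{proof}

\section{Proof of the Main Theorem}
Fix $S\subset\PP$ with $r+1\geq3$ points and write $V=V_S$. We use the symbol $\det$ both for the determinant on $\End V$ and for a fixed non-zero alternating $r$-form on $V$.

\subsection{A universal tensor}
Let $B$ be a tensor on $V$ in $m$ arguments, antisymmetric in the first two. Define $K_B=\det\star B$ by \eqref{star}, with $o\in S$, and put $K=K_{\det}$. The tensor $K_B$ has $r+m-1$ arguments. If $h=c\pi$ is a scalar times a permutation of $S$, then
\begin{equation}\label{equivariance}
h^*K_B=\det(h)\,c^{m-1}K_{\pi^*B}.
\end{equation}
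In particular, $K$ is fixed by all permutations of $S$.

\begin{lemma}\label{K}
(a) The linear map $B\mapsto K_B$ is injective.

(b) If $h\in\GL(V)$ preserves $K$ up to a factor, then $h$ is a scalar times a permutation of $S$.

(c) The map $g\mapsto g^*K$ is proper on $\SL(V)$.
\end{lemma}
\begin{proof}
Let $0\neq z\in V$. The linear forms on $V$ that vanish at $z$ are the functions $\alpha\colon S\to\C$ with $\sum z(a)\alpha(a)=0$, modulo constants. This space has dimension $r-1$ and is spanned by the forms $\det(z,\,\cdot\,,\mathbf f)$. It carries the pairing $\sum z(a)\alpha(a)\beta(a)$. If no $z(a)$ vanishes, the pairing is non-degenerate, being the reduction of a non-degenerate form along an isotropic line. If $z(a)=0$, the indicator function of $a$ lies in its radical.

Thus $K_B=0$ implies $B(z,\,\cdot\,,\mathbf g)=0$ for generic $z$, which proves (a). Also, the bilinear form $K(z;\,\cdot\,;\,\cdot\,)$ on $V^{\otimes(r-2)}$ has rank $r-1$ exactly when $\prod_az(a)\neq0$. So $h$ in (b) permutes the hyperplanes $e_a=0$. Since $\sum e_a=0$ is the only linear relation among the $e_a$, this proves (b).

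The permutations of $S$ act unitarily and irreducibly on $V$, and they fix $K$. The value at $K$ of the moment map for $\SL(V)$ is a traceless operator commuting with them, hence zero. By the Kempf--Ness theorem \cite{KN}, the $\SL(V)$-orbit of $K$ is closed. Its stabilizer is finite by (b), and (c) follows.
\end{proof}

\subsection{Nearly balanced tensors are natural}
For $P\in(V^*)^{\otimes m}$, let $[P]\subset\C[\End V]$ be the span of the functions $g\mapsto P(gv_1,\dots,gv_m)$. Note that $[P\otimes P']=[P][P']$. Recall the Schur--Weyl and Cauchy decompositions
$$(V^*)^{\otimes m}=\bigoplus_\lambda\mathbb S_\lambda V^*\otimes M_\lambda,\qquad
\C[\End V]_m=\bigoplus_\lambda\mathbb S_\lambda V^*\otimes\mathbb S_\lambda V,$$
where $\lambda=(\lambda_1\geq\cdots\geq\lambda_r\geq0)$ runs over the partitions of $m$. The $\mathfrak S_m$-submodules of the first space, and the subspaces of the second that are stable under right translation, are both given by a choice of subspaces of the $\mathbb S_\lambda V^*$. The assignment $P\mapsto[P]$ matches them. So if $\mathcal P$ denotes the sum of the spaces $[P]$ over all natural tensors, then
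$$P\text{ is natural}\iff[P]\subset\mathcal P.$$

\begin{proposition}\label{balanced}
There is an $\varepsilon>0$ with the following property. If $m$ is large and $\lambda_1-\lambda_r\leq\varepsilon m$, then every $G$-invariant tensor in $\mathbb S_\lambda V^*\otimes M_\lambda$ is natural.
\end{proposition}
\begin{proof}
\emph{Step 1: a power of the determinant.} By Klyachko's theorem \cite{Kl}, for $k>6$ the space $\Lie_k(V)$ contains every $\mathbb S_\lambda V$ with $\lambda\neq(k),(1^k)$. Taking $\lambda=(4^r)$, we obtain a non-zero real Lie polynomial $\theta$ with $g\theta=\det(g)^4\theta$. Then $\Psi_{4r}(g\theta,g\theta)=\det(g)^8\Psi_{4r}(\theta,\theta)$. So $\det^8\in\mathcal P$ by Lemma~\ref{positive}.

\emph{Step 2: an algebra of multipliers.} Let $\mathcal Q$ be the space of $F\in\C[\End V]$ with $\det^2F\in\mathcal P$. It is graded and stable under right translation, so it is a sum of spaces $[P]$. It contains $\det^6$.

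If $[P_1],[P_2]\subset\mathcal Q$, the tensors $\det\otimes\det\otimes P_i$ are natural. After antisymmetrization, they extend to natural forms antisymmetric in the first two arguments. Up to the order of the arguments, the $\star$-product of these forms restricts to $K\otimes\det\otimes P_1\otimes\det\otimes P_2$. Lemma~\ref{product} therefore gives
$$[K]\,\mathcal Q\,\mathcal Q\subset\mathcal Q.$$
In the same way, the $\star$-product of an extension of $\det^{\otimes8}$ with $B=E_k$ or $B=\Psi_k$ gives $[K_B]\det^5\subset\mathcal Q$.

Let $\mathcal B$ consist of the restrictions to $V$ of $\Psi_2$, $\Psi_3$ and finitely many $E_k$, enough for the conclusion of Lemma~\ref{torelli} to hold. Let $\mathcal T$ be the unital algebra generated by
$$[K]\det\nolimits^6\qquad\text{and}\qquad[K][K_B]\det\nolimits^5\quad(B\in\mathcal B).$$
Then $\mathcal T\mathcal Q\subset\mathcal Q$, and hence
\begin{equation}\label{module}
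\det\nolimits^8\mathcal T\subset\mathcal P.
\end{equation}

\emph{Step 3: the localization of $\mathcal T$.} By construction, $\mathcal T$ is the coordinate ring of the closure of the $\GL(V)$-orbit of
$$v=\big(K\otimes\det\nolimits^{\otimes6},\ (K\otimes K_B\otimes\det\nolimits^{\otimes5})_{B\in\mathcal B}\big).$$
The $\SL(V)$-orbit of $K$ is closed and does not contain $0$. So some homogeneous invariant of positive degree is non-zero at $K$, and $\mathcal T$ contains $\det^k$ for some $k>0$. By Lemma~\ref{K}(c), the orbit map from $\GL(V)$ to the open subset of the orbit closure where this element is non-zero is proper. It is therefore surjective. Thus
$$\mathcal T[\det\nolimits^{-k}]=\C[\GL(V)]^H,$$
where $H$ is the stabilizer of $v$, acting by left translation.

We claim that $H=G$. Formula \eqref{equivariance} shows that $G\subset H$. Conversely, let $h\in H$. Then $h^*K=\det(h)^{-6}K$, so $h=c\pi$ by Lemma~\ref{K}(b). The other components of $v$ give $h^*K_B=\det(h)K_B$. By \eqref{equivariance} and Lemma~\ref{K}(a),
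$$c^{m_B-1}\pi^*B=B\qquad(B\in\mathcal B),$$
where $m_B$ is the number of arguments of $B$. The tensors $\Psi_2$ and $\Psi_3$ are positive semidefinite, and they are non-zero by Lemma~\ref{positive}. As $\pi$ has finite order, $c^3$ and $c^5$ are positive roots of unity. So $c=1$. Now $\pi$ fixes the chosen $E_k$, and thus $\pi\in G$.

\emph{Step 4: clearing denominators.} The graded algebra $\C[\End V]^G$ is finitely generated. By Step 3 there is an integer $l$ such that
$$\det\nolimits^{kls}\,\C[\End V]^G_s\subset\mathcal T\qquad\text{for all }s\geq0.$$
Let $P$ be a $G$-invariant tensor of type $\lambda$. The elements of $[P]$ are $G$-invariant and divisible by $\det^{\lambda_r}$. With $j=\lfloor(\lambda_r-8)/k\rfloor$ we get
$$[P]\subset\det\nolimits^{8+kj}\,\C[\End V]^G_s,\qquad s=m-r(8+kj)\leq r(\varepsilon m+k).$$
Since $\lambda_r\geq m/r-\varepsilon m$, we have $j\geq ls$ when $\varepsilon$ is small and $m$ is large. Then $[P]\subset\det^8\mathcal T$, and $P$ is natural by \eqref{module}.
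\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{upper} embeds the dual of $\mathsf F_n^S$ in $(\mathsf L_n^S)^G$. Every natural $\psi\in\mathsf L_n^S$ lies in the image. Indeed, let $\J$ be the theory given by Proposition~\ref{deform}. It agrees with $\I$ in weights less than $n$, so $\J-\I$ vanishes on each weight $n$ combination that formally reduces to lower weight.

Put $m=n+1$. The space $(\mathsf L_n^S)^G$ is the direct sum of its components of the various types $\lambda$. By Proposition~\ref{balanced}, the codimension of the image is at most the sum of $\dim\mathbb S_\lambda V^*\cdot\dim M_\lambda$ over the $\lambda$ with $\lambda_1-\lambda_r>\varepsilon m$. The number of terms and the first factor are bounded by polynomials in $m$. The second factor satisfies
$$\dim M_\lambda\leq\frac{m!}{\lambda_1!\cdots\lambda_r!}\leq\prod_i(m/\lambda_i)^{\lambda_i}\leq c_0^m$$
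for some $c_0<r$, because entropy is maximal only at the uniform distribution. The theorem now follows from \eqref{count}.
\end{proof}

\subsection{An explicit computation}
\begin{proof}[Proof of Proposition~\ref{nine}]
Take $S=\{0,1,\infty\}$, $f_a=[a]-[\infty]$ and $\det(f_0,f_1)=1$. For $z=xf_0+yf_1$ we find $K(z)=xy(x+y)$. The form $\Psi_2$ is antisymmetric in both pairs of arguments, and it restricts to a non-zero multiple of $\det\otimes\det$. Applying Lemma~\ref{product} twice shows that $P=\det\otimes\det\otimes K\otimes K$ is natural.

Let $\psi\in\mathsf L_9^S$. The expression $\psi(f,z,\dots,z,g)$ vanishes if $f=z$ or $g=z$. Hence
$$\psi(f,z,\dots,z,g)=\det(z,f)\det(z,g)\,v_\psi(z)$$
for a binary sextic $v_\psi$. The map $\psi\mapsto v_\psi$ to the irreducible module $\operatorname{Sym}^6V^*\otimes(\Lambda^2V^*)^{\otimes2}$ is $\GL(V)$-equivariant. It is not zero: the sum of the cyclic rotations of $e_1\cdot\operatorname{ad}(e_0)^8(e_1)$ is cyclic Lie, and it contains $e_1e_0^8e_1$ with coefficient $2$. So the map has an equivariant section.

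Let $\psi$ be the image of the sextic $K^2$ under this section. Multiplication of cubics is equivariant, so $\psi$ is the image of $P$ under an equivariant endomorphism of $(V^*)^{\otimes10}$. Such an endomorphism comes from $\C[\mathfrak S_{10}]$. Thus $\psi$ is natural, and
$$\psi(f_0,z,\dots,z,[1]-[0])=-x^2y^3(x+y)^3.$$

In the theory given by Proposition~\ref{deform}, the integral $\frac1{i!\,j!}\int_0^1\log^it\,\log^j(1-t)\,dt/t$ with $i+j=8$ changes by the coefficient of $x^iy^j$ in this polynomial. For $(i,j)=(7,1)$ the change is zero. By shuffle relations this integral is $\zeta(9)$, so the right side of \eqref{711} is unchanged. For $(i,j)=(5,3)$ the change is $-1$, so \eqref{711} fails in this theory.
\end{proof}

\section{$S$-unit relations among CMZVs}
\subsection{Deforming the standard relations}
Let $\mu=e^{2\pi i/N}$. As in \cite{Zh2,Au}, we use the letters $a=dx/x$ and $b_j=dx/(\mu^{-j}-x)$ for $j\in\Z/N$. Let $\Phi$ be the generating series of the shuffle-regularized integrals from $0$ to $1$ of all words in these letters.

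Let $t_j$ be the substitution that fixes $a$ and sends $b_k$ to $b_{k+j}$. For a Lie polynomial $\psi$, let $d_\psi$ be the derivation with $d_\psi(a)=0$ and $d_\psi(b_j)=[b_j,t_j\psi]$. Put
$$s_\psi(U)=\psi U+d_\psi(U),\qquad\{\psi,\chi\}=s_\psi(\chi)-s_\chi(\psi).$$
This is the Ihara bracket, and $b_0$ is central for it.

Racinet's space $\mathfrak{dmr}_0$ consists of the Lie polynomials $\psi$ that satisfy the linearized regularized stuffle relations, together with
$$\psi[a]=\psi[b_0]=0,\qquad\psi[a^{k-1}b_j]=(-1)^{k-1}\psi[a^{k-1}b_{-j}].$$

\begin{theorem}[Racinet {\cite[\S4]{Ra}}]\label{racinet}
The space $\mathfrak{dmr}_0$ is closed under the Ihara bracket. For $\psi\in\mathfrak{dmr}_0$, the series $\exp(s_\psi)\Phi$ satisfies the regularized double shuffle relations.
\end{theorem}

For an even function $f$ on $\Z/N$ with $f(0)=0$, and an odd function $g$, set
$$\tau_f=\sum_jf(j)b_j,\qquad\bar\sigma_g=\sum_jg(j)[a,b_j],\qquad
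\sigma_g=\bar\sigma_g+\frac12\sum_{j,k}\big(g(j)-g(k)+g(j-k)\big)b_jb_k.$$
Clearly $\tau_f\in\mathfrak{dmr}_0$. Also $\sigma_g\in\mathfrak{dmr}_0$, since it is a Lie polynomial with $\sigma_g[ab_0]=0$ and
$$\sigma_g[b_jb_{j+k}]+\sigma_g[b_kb_{j+k}]+\sigma_g[ab_{j+k}]=0.$$
Let $\mathfrak e\subset\mathfrak{dmr}_0$ be the Lie algebra generated by all the $\tau_f$ and $\sigma_g$. We impose no distribution relations on $f$ and $g$. The point is that imposing them afterwards, in weight $n$ only, costs very little.

\subsection{A large free Lie algebra}
From now on $N\geq6$ is even, and $p$, $q$, $\rho_N$ are as in Theorem~\ref{sunit}.

\begin{lemma}\label{growth}
We have $\dim\mathfrak e_n\geq(1+o(1))\rho_N^n/n$.
\end{lemma}
\begin{proof}
The bracket is homogeneous for the degree in $a$. Taking the terms of highest degree in $a$, we may replace $\mathfrak e$ by the Lie algebra $\bar{\mathfrak e}$ generated by the $\tau_f$ and $\bar\sigma_g$.

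Let $\mathfrak k\subset\bar{\mathfrak e}$ be the ideal of elements that vanish when all $b_j$ with $j$ odd are set to zero. Let $\kappa$ be the substitution that sets all $b_j$ with $j$ even to zero. For $\psi\in\mathfrak k$ and odd $j$ we have $\kappa(t_j\psi)=0$, so $\kappa\circ d_\psi=0$. Hence $\kappa\{\psi,\chi\}=[\kappa\psi,\kappa\chi]$ on $\mathfrak k$. The image $\kappa(\mathfrak k)$ is therefore a subalgebra of the free Lie algebra on $a$ and the $b_j$ with $j$ odd.

Let $W^\pm$ be the span of the elements $b_j\pm b_{-j}$ with $j$ odd. Then $\dim W^+=p$ and $\dim W^-=q$. Clearly $\kappa(\mathfrak k)$ contains $W^+$ and $[a,W^-]$. We claim that it also contains $[W^-,[a,W^+]]$.

If $\psi$ is a generator supported on even indices and $\chi$ is a generator supported on odd indices, then $\kappa\{\psi,\chi\}=d_\psi(\chi)$. So $\kappa(\mathfrak k)$ contains
\begin{equation}\label{two}
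\sum_{j\text{ odd},\ l\text{ even}}f(j)g(l)\,[b_j,[a,b_{j+l}]]\qquad\text{and}\qquad
\sum_{j\text{ odd},\ l\text{ even}}g(j)f(l)\,[a,[b_j,b_{j+l}]]
\end{equation}
for every even function $f$ and every odd function $g$. These elements lie in $[W^+,[a,W^-]]\oplus[W^-,[a,W^+]]$, whose first summand is already in $\kappa(\mathfrak k)$.

A linear form on the quotient by the first summand is given by $[b_j,[a,b_k]]\mapsto F(j,k)$, where $F$ is an odd function of $j$ and an even function of $k$. Suppose that it annihilates \eqref{two}. The first family gives
$$F(j,k)=F(j,2j-k)=F(j,k-2j).$$
Since $[a,[b_j,b_k]]=[b_j,[a,b_k]]-[b_k,[a,b_j]]$, the second family then gives
$$2F(j,k)=F(k,j)-F(k-2j,j).$$
Sum this equation over $k$ in a coset of the subgroup generated by $2j$. The left side is constant on the coset and the right side telescopes. Hence $F=0$, which proves the claim.

By the Shirshov--Witt theorem \cite{Re}, the subalgebra generated by $W^+$, $[a,W^-]$ and $[W^-,[a,W^+]]$ is free. Each of these three spaces meets the span of the brackets of the preceding ones only in zero. So the subalgebra has $p$, $q$ and $pq$ free generators in weights $1$, $2$ and $3$. Its enveloping algebra has Hilbert series $(1-pt-qt^2-pqt^3)^{-1}$, and the lemma follows from Witt's formula.
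\end{proof}

\subsection{Failure of completeness}
\begin{proof}[Proof of Theorem~\ref{sunit}]
For $d\mid N$ with $d>1$, the distribution relations compare the images of $\Phi$ under two substitutions into the alphabet of level $N/d$:
$$\iota_d\colon\ a\mapsto a,\quad b_j\mapsto\begin{cases}b_{j/d}&\text{if }d\mid j,\\0&\text{otherwise},\end{cases}
\qquad\qquad\pi_d\colon\ a\mapsto d\cdot a,\quad b_j\mapsto b_{j\bmod N/d}.$$
Both intertwine the operators $s_\psi$, so both respect the Ihara bracket. They send $\tau_f$ and $\sigma_g$ to elements of the same shape, up to a multiple of the central element $b_0$. At level $N/d\leq N/2$ there are at most $q$ independent elements of each shape. The weight $n$ part of the image of $\mathfrak e$ thus has dimension $O(\eta^n)$, where $\eta$ is the positive root of $x^2=qx+q$. Note that $\eta<\rho_N$ and $2\leq p<\rho_N$.

There are only finitely many $N$-unital functions \cite[\S3.2]{Au}. For $n\geq3$, let $\mathfrak u_n$ be the space of $\psi\in\mathfrak e_n$ such that
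\begin{itemize}
\item $\iota_d\psi=\pi_d\psi=0$ for all $d\mid N$ with $d>1$;
\item $\psi[R^*w]=0$ for every $N$-unital $R$ and every word $w$ of length $n$ in $dx/x$ and $dx/(1-x)$.
\end{itemize}
These are $O(\eta^n+2^n)$ independent linear conditions. By Lemma~\ref{growth}, $\dim\mathfrak u_n\geq(1+o(1))\rho_N^n/n$.

Let $\psi\in\mathfrak u_n$ and $\Phi'=\exp(s_\psi)\Phi$. By Theorem~\ref{racinet}, $\Phi'$ satisfies the regularized double shuffle relations. It has the same weight one terms as $\Phi$, and the same images under $\iota_d$ and $\pi_d$. So it satisfies all the standard relations.

If $R$ is $N$-unital, then so is $R(\mu^jx)$. The algebra homomorphism $R_*$ dual to $R^*$ therefore annihilates every $t_j\psi$. Thus $R_*\circ s_\psi=0$, and $\Phi'[R^*w]=\Phi[R^*w]$ for words $w$ of every length. An $S$-unit relation is a polynomial identity between such numbers and CMZVs of weight one. (The multiple zeta values in its loop term are the case $R(x)=x$.) So $\Phi'$ satisfies all $S$-unit relations as well.

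The series $\Phi'$ agrees with $\Phi$ in weights less than $n$, and differs from it by $\psi$ in weight $n$. Hence every weight $n$ relation modulo products that follows from the standard and $S$-unit relations is annihilated by $\mathfrak u_n$. This proves the first assertion.

It remains to compare growth rates. There are $p$ odd residues modulo $N$ up to sign. They include $\varphi(N)/2$ classes of units and the $\nu(N)-1$ odd primes dividing $N$. So the growth rate of $D(n,N)$ is at most $\varphi(N)/2+\nu(N)\leq p+1$. The inequality $\rho_N>p+1$ is equivalent to $(p+1)^2<q(2p+1)$, which holds for every even $N\geq8$ except $N=10$. In the two remaining cases the growth rates of $D(n,6)$ and $D(n,10)$ are
$$\frac{3+\sqrt5}2<2.65<\rho_6\qquad\text{and}\qquad2+\sqrt3<3.9<\rho_{10}.$$
This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Au} K.~C. Au, \emph{Iterated integrals and multiple polylogarithm at algebraic arguments}, arXiv:2201.01676.
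\bibitem{Br} F.~Brown, \emph{Polylogarithmes multiples uniformes en une variable}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004).
\bibitem{CGR} S.~Charlton, H.~Gangl and D.~Radchenko, \emph{On functional equations for Nielsen polylogarithms}, arXiv:1908.04770.
\bibitem{De} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\Q$, Springer, 1989.
\bibitem{DG} P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup. \textbf{38} (2005).
\bibitem{Dr} V.~G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Algebra i Analiz \textbf{2} (1990).
\bibitem{Go} A.~B. Goncharov, \emph{Hodge correlators}, J. Reine Angew. Math. \textbf{748} (2019).
\bibitem{HS} M.~Hirose and N.~Sato, \emph{The motivic Galois group of mixed Tate motives over $\Z[1/2]$ and its action on the fundamental group of $\PP\setminus\{0,\pm1,\infty\}$}, arXiv:2007.04288.
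\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979.
\bibitem{Kl} A.~A. Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. \textbf{15} (1974).
\bibitem{KZ} M.~Kontsevich and D.~Zagier, \emph{Periods}, in: Mathematics unlimited: 2001 and beyond, Springer, 2001.
\bibitem{Ra} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES \textbf{95} (2002).
\bibitem{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem{VZ} P.~Vanhove and F.~Zerbini, \emph{Single-valued hyperlogarithms, correlation functions and closed string amplitudes}, arXiv:1812.03018.
\bibitem{Wo} Z.~Wojtkowiak, \emph{Functional equations of iterated integrals with regular singularities}, Nagoya Math. J. \textbf{142} (1996).
\bibitem{Zh1} J.~Zhao, \emph{Multiple polylogarithm values at roots of unity}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008).
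\bibitem{Zh2} J.~Zhao, \emph{Standard relations of multiple polylogarithm values at roots of unity}, Doc. Math. \textbf{15} (2010).
\end{thebibliography}

\end{document}
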